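\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\fqe}{\mathbb F_{q^e}}
\newcommand{\Gm}{\mathbb G_m}

\title{Permutation polynomials of the form $x^rh(x^{q-1})$ over $\mathbb F_{q^e}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Permutation polynomial, finite field, index, algebraic torus}

\begin{document}

\begin{abstract}
We classify the permutation polynomials $x^rh(x^{q-1})$ of index $\ell=(q^e-1)/(q-1)$ over $\fqe$ when $e\geq 20$, the polynomial $h$ is squarefree of degree $d$, the characteristic exceeds $2d$, and $r$ has height at most $c(d,e)\sqrt q$. The height measures the coefficients of polynomials $A,B$ with $r\equiv A(q)/B(q)\pmod\ell$. Every such permutation is a linearized binomial composed with a monomial.
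\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $q$ be a power of a prime $p$. A polynomial over $\fqe$ is a \emph{permutation polynomial} if the map it defines on $\fqe$ is bijective. Akbary, Ghioca, and Wang~\cite{AGW} proposed sorting such polynomials by their \emph{index}, which we recall in Section~\ref{prelim}. Problem~7 of Wang's survey~\cite{Wang} asks for the construction and classification of the permutation polynomials of $\fqe$ of intermediate index. The first index it lists is
\[
\ell=q^{e-1}+\cdots+q+1 .
\]
Up to an additive constant, a polynomial of this index has the form $f(x)=x^rh(x^{q-1})$.

Masuda, Rubio, and Santiago~\cite{MRS} studied the case $\deg h=1$, continuing work of Hou~\cite{Hou} and Liu~\cite{Liu}. They settled it for $e\leq4$, and for $e\in\{5,6\}$ when $q$ is an odd prime, and they conjectured the general answer. Fan~\cite{Fan} and Ni, Pang, Yu, and Yuan~\cite{NPYY} have now proved their conjecture.

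\begin{prop}[\cite{Fan,NPYY}]\label{fan}
Let $e\geq2$ and $a\in\fqe^*$. Then $x^r(x^{q-1}+a)$ permutes $\fqe$ if and only if $\gcd(r,q-1)=1$, $(-a)^\ell\neq1$, and $r(q^j-1)/(q-1)\equiv1\pmod\ell$ for some $1\leq j<e$ coprime to $e$.
\end{prop}

Tang and Fan~\cite{TF} have also treated $h=x^2+a$. Once $h$ has three or more terms, new permutations appear for small $e$. For $e=2$ they exist with $h$ of arbitrarily large degree~\cite{Zieve}. For $e=3$, the trinomials of~\cite[Theorem 3.3]{WZBW} become $x^{q^2-q+1}h(x^{q-1})$, with $h$ quadratic, after the substitution $x\mapsto x^{q^2}$. For general $e$, the classical use of Weil's bound on the curve $f(x)=f(y)$ requires $\deg f$ to be at most about $q^{e/4}$, and so it does not reach exponents like $q^{e-1}-q+1$.

In this paper we show that these further families disappear when $e$ is large. To measure exponents, put $\Lambda(X)=X^{e-1}+\cdots+X+1$. The \emph{height} $H(r)$ is the least positive integer $H$ for which there are $A,B\in\mathbb Z[X]$, of degree less than $e$ and with coefficients in $[-H,H]$, such that
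\begin{equation}\label{height}
B(q)\,r\equiv A(q)\pmod\ell,\qquad \gcd(B(q),\ell)=1,\qquad \gcd(B,\Lambda)=1\text{ in }\F_p[X].
\end{equation}
For instance, $q^{e-1}-q+1$ has height $1$.

\begin{theorem}\label{main}
For $d\geq1$ and $e\geq20$ there is a constant $c=c(d,e)>0$ with the following property. Suppose that $p>2d$, that $h\in\fqe[x]$ is squarefree of degree $d$ with $h(0)\neq0$, that $f(x)=x^rh(x^{q-1})$ has index $\ell$, and that $H(r)\leq c\sqrt q$. Then $f(x)$ permutes $\fqe$ if and only if
\begin{enumerate}[\normalfont(i)]
\item $h(x)=b(x^d+a)$ with $(-a)^\ell\neq1$,
\item $\gcd(r,q-1)=1$, and
\item $r(q^j-1)/(q-1)\equiv d\pmod\ell$ for some $1\leq j<e$ coprime to $e$.
\end{enumerate}
In that case $f(x)$ induces the same map as $b(x^{q^j}+ax)\circ x^r$. The same statement holds for $e\geq11$, provided that $h$ is not a trinomial with exponents $0$, $d/2$, $d$.
\end{theorem}

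Exponents that are polynomials in $q$, as in the example above, have bounded height. For them we obtain a finiteness theorem.

\begin{corollary}\label{families}
Fix $d\geq2$, $e\geq20$, and $A\in\mathbb Z[X]$. Only finitely many prime powers $q$ with $p>2d$ admit a permutation polynomial $x^rh(x^{q-1})$ of $\fqe$ of index $\ell$ in which $r\equiv A(q)\pmod\ell$ and $h$ is squarefree of degree $d$, with $h(0)\ne0$ and at least three terms.
\end{corollary}

Theorem~\ref{main} covers many more exponents than the corollary, namely $\ell^{1-o(1)}$ residue classes modulo $\ell$. Moreover, every $r$ satisfies the congruence in~\eqref{height} for some nonzero pair $(A,B)$ with coefficients at most $2\sqrt q$; see Proposition~\ref{range}. The theorem does not solve Problem~7 completely. It leaves open the exponents of larger height, small $e$, characteristic $p\leq2d$, and polynomials $h$ with repeated roots. We expect the restriction on $r$ to be unnecessary.

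\begin{conjecture}\label{conj}
For fixed $d\geq 1$ and $e\geq20$ and all sufficiently large $q$, Theorem~\ref{main} holds without the hypothesis on $H(r)$.
\end{conjecture}

The papers~\cite{MRS,Fan,NPYY} use power sums, whereas our proof is geometric. As in~\cite{BG}, we treat the Frobenius conjugates of $x$ as separate variables. This gives a rational self-map of a torus of dimension $e-1$. Its degree grows with $H(r)$, but the degree of its Jacobian determinant does not. The zeros of that determinant single out an absolutely irreducible variety of collisions, and we find rational points on it by restricting to curves of genus $O(H(r))$.

Section~\ref{prelim} collects the tools. Section~\ref{exist} proves the existence of the variety of collisions, and Section~\ref{nonexist} deduces the nonexistence of permutations. Section~\ref{char} proves Theorem~\ref{main} and Corollary~\ref{families} and discusses the range of exponents.

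\section{Preliminaries}\label{prelim}

A polynomial over $\fqe$ without constant term has \emph{index} $(q^e-1)/s$, where $s$ is the greatest common divisor of $q^e-1$ and the differences of its exponents. If $h(0)\neq0$ and $\delta$ is the greatest common divisor of the exponents of $h$, then $x^rh(x^{q-1})$ has index $\ell/\gcd(\delta,\ell)$.

Let $k$ be an algebraic closure of $\fq$. We call $h\in k[z]$ \emph{admissible} if it is squarefree of degree $d$ with $2\leq d<p/2$, if $h(0)\neq0$, and if its exponents have greatest common divisor $1$. Then $\kappa=zh'/h$ is a separable rational function of degree $d$, whose poles are simple and are the roots of $h$.

\begin{lemma}\label{kappa}
Let $h$ and $\tilde h$ be admissible of degree $d$, with associated functions $\kappa$ and $\tilde\kappa$.
\begin{enumerate}[\normalfont(i)]
\item Every element of $k$ is the value of $\kappa$ at a point of $k^*$.
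\item If $\omega\in k\setminus\{0,1\}$, then $h(\omega z)/h(z)$ is not constant. If $y$ is transcendental over $k$, then the ratio of two distinct solutions of $\kappa(z)=y$ is not in $k$.
\item If $\tau$ is transcendental over $k$, then there is no M\"obius transformation $M$, over any field containing $k(\tau)$, with $\kappa(z)=M(\tilde\kappa(\tau/z))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The polynomial $h$ has at least three terms, and their exponents are distinct modulo $p$. So $zh'-\nu h$ has at least two terms for each $\nu\in k$, and it has a nonzero root. This is not a root of $h$, since $h$ is squarefree.

(ii) If multiplication by $\omega$ preserved the set of roots of $h$, then $h(\omega z)=h(z)$, which forces $\omega=1$. This gives the first claim. If $z$ and $\omega z$ both solved $\kappa(z)=y$, then $\kappa(\omega z)=\kappa(z)$ would hold identically, and $\omega$ would preserve the poles of $\kappa$.

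(iii) As $\alpha$ runs through the roots of $\tilde h$, the points $\tau/\alpha$ would lie in one fiber of $\kappa$, over a transcendental value. Their ratios lie in $k$, contrary to (ii).
\end{proof}

A polynomial is \emph{multiaffine} if it has degree at most one in each variable.

\begin{lemma}\label{multi}
Let $m\geq3$, let $\kappa_1,\dots,\kappa_m$ come from admissible polynomials of degree $d$, and let $a\in k^*$. If $P\in k[y_1,\dots,y_m]$ is nonzero and multiaffine, then $P(\kappa_1(z_1),\dots,\kappa_m(z_m))$ does not vanish identically on $z_1\cdots z_m=a$.
\end{lemma}

\begin{proof}
Suppose that it does. Since $z_1,\dots,z_{m-1}$ are independent, $P$ involves $y_m$. Solving for $y_m$ expresses $\kappa_m(\tau/z_1)$, where $\tau=a/(z_2\cdots z_{m-1})$, as a M\"obius function of $\kappa_1(z_1)$ over $k(z_2,\dots,z_{m-1})$. This contradicts Lemma~\ref{kappa}(iii).
\end{proof}

We call a separable cover \emph{prime to $p$} if its monodromy group has order prime to $p$. Every cover of degree less than $p$ has this property. Over an algebraically closed field, the connected \'etale prime-to-$p$ covers of $\mathbb A^1$ are trivial, and those of a torus are obtained by extracting roots of monomials~\cite[Exp.~XIII]{SGA}.

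\begin{lemma}\label{inertia}
Let $F_1,\dots,F_m$ be finite separable extensions of a field $F$, with monodromy groups $G_1,\dots,G_m$. For each $i$ choose a set of discrete valuations of $F$ that are unramified in all $F_j$ with $j\neq i$, and let $N_i$ be the normal subgroup of $G_i$ generated by their inertia groups. Then the Galois group of the compositum of the Galois closures contains $N_1\times\cdots\times N_m$.
\end{lemma}

\begin{proof}
This Galois group is a subgroup of $\prod G_i$ that maps onto each factor. The inertia groups chosen for the index $i$ lie in the $i$th factor, and so do their conjugates.
\end{proof}

The next lemma is a classical kind of statement about separated variables; compare~\cite{Schinzel}.

\begin{lemma}\label{three}
Let $K$ be algebraically closed, and let $\rho_0(z_0),\rho_1(z_1),\rho_2(z_2)$ be nonconstant rational functions over $K$ defining prime-to-$p$ covers. The surface $\rho_0+\rho_1+\rho_2=0$ is irreducible. So is the surface $\rho_0\rho_1\rho_2=1$, unless all $\rho_i$ are $j$th powers for some $j>1$.
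\end{lemma}

\begin{proof}
Let $F$ be the function field of the surface with the same equation in the coordinates $\rho_i$, and let $F_i=F(z_i)$. Apply Lemma~\ref{inertia} with the divisors $\rho_i=b$, where $b\in K$ in the first case and $b\in K^*$ in the second. In the first case each $N_i$ is transitive on the conjugates of $z_i$. In the second case its orbits correspond to a subcover $w_i^{m_i}=\rho_i$. The components then correspond to those of $w_0^{m_0}w_1^{m_1}w_2^{m_2}=1$, which is irreducible when $\gcd(m_0,m_1,m_2)=1$.
\end{proof}

We also need an effective Lang--Weil estimate.

\begin{prop}[{\cite[Theorem 7.1]{CM}}]\label{LW}
Let $V$ be an absolutely irreducible affine variety over $\F_Q$, of dimension $m>0$ and degree $\delta$. If $Q>2(m+1)\delta^2$, then
\[
\bigl|\#V(\F_Q)-Q^m\bigr|\leq(\delta-1)(\delta-2)Q^{m-1/2}+5\delta^{13/3}Q^{m-1}.
\]
\end{prop}

\section{Existence results}\label{exist}

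In this section and the next, $h\in\fqe[z]$ is admissible of degree $d$, and $A,B$ satisfy~\eqref{height}. We set $n=3$ if $d\geq3$ and $n=4$ if $d=2$, and we assume that
\begin{equation}\label{ebound}
e\geq n+2^n .
\end{equation}
Thus $e\geq11$ or $e\geq20$, respectively.

Indices are read modulo $e$. Let $T=\{z\in(k^*)^e: z_0\cdots z_{e-1}=1\}$, and let $\mathbb Z[X]$ act on $(k^*)^e$ by $(z^X)_i=z_{i+1}$. We use the $\fq$-structure on $k^e$ whose Frobenius map $\phi$ is given by $\phi(z)_{i+1}=z_i^q$. It differs from the usual one by a linear change of coordinates. The points of $T(\fq)$ are the tuples $(z,z^q,\dots,z^{q^{e-1}})$ with $z$ in the group $\mu_\ell$ of $\ell$th roots of unity.

Let $h_i$ be obtained from $h$ by raising its coefficients to the power $q^i$, and put $\kappa_i=zh_i'/h_i$. On the open set $U\subset T$ where all $h_i(z_i)\neq0$, define maps $\Theta,\Psi\colon U\to T$ by
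\[
\Theta(z)_i=\frac{h_{i+1}(z_{i+1})}{h_i(z_i)},\qquad \Psi(z)=z^A\,\Theta(z)^B .
\]
Our variety of collisions is
\[
\mathcal V=\{(z,\lambda)\in U\times T:\ \lambda^Bz\in U,\ \ \lambda^A\Theta(\lambda^Bz)=\Theta(z)\}.
\]
These objects are all defined over $\fq$. The goal of this section is the following result.

\begin{theorem}\label{component}
The variety $\mathcal V$ has an absolutely irreducible component $W\neq U\times\{1\}$ of dimension $e-1$ that is defined over $\fq$ and meets $U\times\{1\}$. The closure of its image under $(z,\lambda)\mapsto(z,\lambda^Bz)$ is a component, other than the diagonal, of $\{(z,z')\in U\times U:\Psi(z)=\Psi(z')\}$.
\end{theorem}

We begin with the Jacobian of $\Psi$. The Lie algebra $\mathfrak t=\{u\in k^e:\sum u_i=0\}$ of $T$ is killed by $\Lambda$, so $B$ acts invertibly on it. The operator $X-1$ induces an isomorphism $k^e/k\mathbf1\to\mathfrak t$, where $\mathbf 1$ is the all-ones vector. In logarithmic coordinates,
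\[
d\Psi(u)=Au+B(X-1)\bigl(\kappa_i(z_i)u_i\bigr)_i .
\]
So, up to a constant isomorphism, $d\Psi$ is the map $\mathfrak t\to k^e/k\mathbf1$ induced by $C+\operatorname{diag}(\kappa_i(z_i))$ for some constant matrix $C$. Its determinant is a nonzero constant times $J(\kappa_0(z_0),\dots,\kappa_{e-1}(z_{e-1}))$, where
\begin{equation}\label{J}
J(y_0,\dots,y_{e-1})=\det\begin{pmatrix}C+\operatorname{diag}(y_i)&\mathbf1\\ \mathbf1^{\mathsf T}&0\end{pmatrix}.
\end{equation}
The polynomial $J$ is multiaffine, and its part of highest degree is $-\sum_i\prod_{j\neq i}y_j$. This form is linear in $y_0$ with coprime coefficients. Hence, whatever $C$ is, $J$ is irreducible and involves every variable. Let $Z\subset U$ be the divisor of $\det d\Psi$.

We study $Z$ by fixing all but $m$ coordinates, where $3\leq m\leq n$. Let $z_m,\dots,z_{e-1}$ be independent variables, put $y_i=\kappa_i(z_i)$, and set
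\[
\pi=z_0\cdots z_{m-1},\qquad \tau=(z_m\cdots z_{e-1})^{-1}.
\]
Regard $J$ as a polynomial in $y_0,\dots,y_{m-1}$, and let $J_K$ be its quotient by one of its nonzero coefficients. Let $K$ be the algebraic closure of the field generated over $k$ by the coefficients of $J_K$. By Gauss's lemma, $J_K$ is linear in $y_0$ with coprime coefficients, so it is irreducible over $K$.

\begin{lemma}\label{slice}
Every component of $Z$ dominates the space of $(z_m,\dots,z_{e-1})$, and $\tau$ is transcendental over $K$.
\end{lemma}

\begin{proof}
A component that does not dominate is the full preimage of a divisor in that space. By Lemma~\ref{multi}, all coefficients of $J$ as a polynomial in $y_0,\dots,y_{m-1}$ vanish on this divisor. They then vanish on a divisor in the space of $(y_m,\dots,y_{e-1})$, contrary to the irreducibility of $J$.

Suppose that $\tau\in K$. Let $m\leq i<e$, and let $z_i'\neq z_i$ be another solution of $\kappa_i(z)=y_i$. Some automorphism of the algebraic closure of $k(y_m,\dots,y_{e-1})$ over that field sends $z_i$ to $z_i'$ and fixes the other $z_j$. It preserves $K$, so $z_i/z_i'\in K$. This ratio is algebraic over $k(y_i)$, and it is not in $k$ by Lemma~\ref{kappa}(ii). Hence $y_i\in K$ for all $i\geq m$. But $K$ has transcendence degree at most $2^m-1$, which is less than $e-m$ by~\eqref{ebound}.
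\end{proof}

We call $J$ \emph{special} if
\begin{equation}\label{special}
J=P\,a_0a_1a_2-Q\,b_0b_1b_2,\qquad a_i=y_i-\nu_i,\quad b_i=y_i-\nu_i',
\end{equation}
with $\nu_i\neq\nu_i'$ in $k$ and $P,Q\in k[y_3,\dots,y_{e-1}]$.

\begin{prop}\label{nonspecial}
If $J$ is not special, then $Z$ is nonempty, reduced, and irreducible.
\end{prop}

\begin{proof}
Take $m=n$. For $1\leq j\leq2d$, let $V_j$ be the hypersurface
\[
J_K\bigl(\kappa_0(x_0^j),\dots,\kappa_{n-1}(x_{n-1}^j)\bigr)=0
\]
in the open subset of $(K^*)^n$ where all $h_i(x_i^j)\neq0$. It is flat and generically \'etale over $J_K=0$. So it is reduced, and each of its components dominates $J_K=0$.

We claim that $V_j$ is irreducible. It suffices to show that the surface obtained by taking $y_3,\dots,y_{e-1}$ generic is absolutely irreducible. We use the classical normal forms of irreducible trilinear forms on $(\mathbb P^1)^3$. For suitable M\"obius transformations $M_i$, they turn the equation $J=0$ into $\sum M_i(y_i)=0$ or $\prod M_i(y_i)=1$, where $i$ runs over $0,1,2$. The covers $\kappa_i(x^j)$ are prime to $p$. If the surface is reducible, then by Lemma~\ref{three} we are in the second case and each $M_i(\kappa_i(x^j))$ is a proper power. Thus $M_i^{-1}(0)$ and $M_i^{-1}(\infty)$ are critical values of $\kappa_i(x^j)$. They lie in $k$, because this function is defined over $k$ and has simple poles. So $J$ is special. This contradiction proves the claim.

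Write $z_i$ for the coordinates on $V_1$. The claim shows that $\pi$ is not a $j$th power in $K(V_1)$ for $1<j\leq2d$. Let $\mathcal C\to\mathbb P^1$ be the cover given by the algebraic closure of $K(\pi)$ in $K(V_1)$, and let $\delta$ be its degree. We show that $\delta=1$.

Let $E$ be the algebraic closure of $K(y_2,\dots,y_{n-1})$, with $y_2,\dots,y_{n-1}$ independent over $K$. Over $E$, the equation $J_K=0$ reads $y_0=M(y_1)$ for a M\"obius transformation $M$. This is not defined over $k$, since $J$ is irreducible and involves $y_2$. Let $Y$ be a component of the curve $\kappa_0(z_0)=M(\kappa_1(z_1))$, and put $w=z_0z_1$. If $w$ were constant on $Y$, then it would lie in $k$ by Lemma~\ref{kappa}(iii), and $M$ would be defined over $k$. So $w$ is nonconstant, and $[E(Y):E(w)]\leq2d$.

There are $d^{n-2}$ tuples $\zeta=(\zeta_2,\dots,\zeta_{n-1})$ over $E$ with $\kappa_i(\zeta_i)=y_i$. For each of them, the generic point of $Y$ together with $\zeta$ is a generic point of $V_1$, at which $\pi=c_\zeta w$ with $c_\zeta=\prod\zeta_i$. Hence $c_\zeta w\colon Y\to\mathbb P^1$ factors through $\mathcal C$. This gives a field $F_\zeta$ between $E(w)$ and $E(Y)$, of degree $\delta$ over $E(w)$. In particular, $\delta\leq2d<p$.

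Let $\mathcal B$ be the set of branch points of $\mathcal C$ in $K^*$. Since $\pi$ is not a $j$th power for $1<j\leq2d$, the inertia groups over $\mathcal B$ generate a transitive normal subgroup of the monodromy group. The branch points of $F_\zeta$ in $E^*$ form the set $c_\zeta^{-1}\mathcal B$. These sets are pairwise disjoint. Indeed, if $\zeta_i\neq\zeta_i'$, then $y_i$ is algebraic over $k(\zeta_i/\zeta_i')$ by Lemma~\ref{kappa}(ii), so $c_\zeta/c_{\zeta'}\in K$ would make $y_2,\dots,y_{n-1}$ dependent over $K$. By Lemma~\ref{inertia}, the $F_\zeta$ are linearly disjoint over $E(w)$. Therefore
\[
\delta^{\,d^{n-2}}\leq2d .
\]
Our choice of $n$ gives $2^{d^{n-2}}>2d$, so $\delta=1$.

Thus $K(\pi)$ is algebraically closed in $K(V_1)$. In particular $d\pi\neq0$, and the generic fiber of $\pi$ on $V_1$ is geometrically integral. Since $\tau$ is transcendental over $K$, the same holds for the fiber $\pi=\tau$. This is the geometric generic fiber of $Z$ over the space of $(z_n,\dots,z_{e-1})$. The first part of Lemma~\ref{slice} completes the proof.
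\end{proof}

Suppose now that $J$ is special, and put $\rho_i=(\kappa_i-\nu_i)/(\kappa_i-\nu_i')$ for $i=0,1,2$. By Lemma~\ref{kappa}(i), each $\rho_i$ has a zero and a pole in $k^*$. Choose a zero $\gamma_0\in k^*$ of $\rho_0$, of order $s$, and a pole $\gamma_1\in k^*$ of $\rho_1$, of order $s'$. Let
\[
\Sigma=\{z\in U:z_0=\gamma_0,\ z_1=\gamma_1\}.
\]

\begin{prop}\label{specialprop}
If $J$ is special, then $Z$ is reduced, contains $\Sigma$, and has no component that does not contain $\Sigma$. If $Z$ is reducible, then $s,s'\geq2$.
\end{prop}

\begin{proof}
Take $m=3$ and put $\rho=\rho_0\rho_1\rho_2$. The generic fiber of $Z$ over $(z_3,\dots,z_{e-1})$ is the closure of the curve $\pi=\tau$, $\rho=Q/P$. We have $Q/P\in K\setminus k$, because $J$ is irreducible and involves $y_3$. By Lemma~\ref{slice}, $(\tau,Q/P)$ is a generic point of $\Gm^2$.

Put $\iota_i(z)=(z,\rho_i(z))\in\Gm^2$. By Lemma~\ref{kappa}(iii), the map $(z_0,z_1)\mapsto\iota_0(z_0)\iota_1(z_1)$ is dominant. Its degree is at most $2d$, so it is separable. Let $F$ be the algebraic closure of $k(\pi,\rho)$ in $k(z_0,z_1,z_2)$, and let $S\to\Gm^2$ be the corresponding normal finite cover. Setting $z_2=a$ for a general $a\in k$ shows that the translate of $\iota_0\iota_1$ by $\iota_2(a)$ factors through $S$. So $S$ has degree at most $2d$.

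If $\mathcal B$ is an irreducible branch curve of $S$, then $\iota_2(a)^{-1}\mathcal B$ is one of the finitely many branch curves of $\iota_0\iota_1$. Hence $\mathcal B$ is invariant under $\iota_2(a)/\iota_2(a')$ for some $a'$ and infinitely many $a$. These points generate a dense subgroup of $\Gm^2$, since $\rho_2$ has a zero in $k^*$. So there is no such curve, and $S$ is \'etale by purity of the branch locus. It follows that $F$ is generated by roots of monomials in $\pi$ and $\rho$. As $\pi$ is not a proper power in $k(z_0,z_1,z_2)$, we obtain $F=k(\pi,\psi)$ with $\rho=\pi^i\psi^j$ for some integers $i$ and $1\leq j\leq2d$.

The geometric generic fiber is therefore reduced, and its components are $j$ level curves of $\psi$ on the surface $\pi=\tau$. Near the point $z_0=\gamma_0$, $z_1=\gamma_1$ of that surface, $\psi$ is a unit times $(z_0-\gamma_0)^{s/j}(z_1-\gamma_1)^{-s'/j}$. So $j$ divides $s$ and $s'$, and every level curve passes through this point. We conclude by Lemma~\ref{slice}.
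\end{proof}

\begin{proof}[Proof of Theorem~\ref{component}]
We have $\Psi(\lambda^Bz)/\Psi(z)=\bigl(\lambda^A\Theta(\lambda^Bz)/\Theta(z)\bigr)^B$, and $B$ is \'etale on $T$. So $(z,\lambda)\mapsto(z,\lambda^Bz)$ identifies the completion of $\mathcal V$ at a point $(z^*,1)$ with the completion of $\{\Psi(z)=\Psi(z')\}$ at $(z^*,z^*)$.

Suppose that $d\Psi$ has corank one at $z^*$. In suitable formal coordinates $x=(x_1,\dots,x_{e-2})$ and $y$, we have $\Psi(x,y)=(x,\varphi(x,y))$, and $Z$ is given by $\varphi_y=0$. The completion of $\mathcal V$ is the hypersurface $(y-y')\Delta=0$, where
\[
\Delta=\frac{\varphi(x,y)-\varphi(x,y')}{y-y'},\qquad \Delta|_{y'=y}=\varphi_y\neq0 .
\]
It suffices to find such a point $z^*$ that lies on every component of $Z$ and at which $\Delta$ is irreducible. In that case exactly one component $W\neq U\times\{1\}$ passes through $(z^*,1)$. It has dimension $e-1$, and it is the only component other than $U\times\{1\}$ that contains $Z\times\{1\}$. Since $Z$ is stable under $\phi$, so is $W$. The last assertion of the theorem follows from the identification of completions.

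If $Z$ is irreducible, take a smooth point $z^*$ of $Z$. Since $Z$ is reduced, $d\Psi$ has corank one there, and $\varphi_y$ has a nonzero linear term. Then $\Delta$ has one too, so it is irreducible.

If $Z$ is reducible, then $J$ is special and $2\leq s,s'\leq d$. Take a general point $z^*\in\Sigma$, and put $\xi=z_0-\gamma_0$ and $\eta=z_1-\gamma_1$. By~\eqref{special}, $\det d\Psi$ is a unit times $\xi^s-\varepsilon\eta^{s'}$. Here $\varepsilon$ is a unit whose restriction to $\Sigma$ is a constant multiple of $Qb_2/(Pa_2)$.

Also by~\eqref{special}, $\partial J/\partial y_0$ and $\partial J/\partial y_1$ are nonzero at $z^*$. These are diagonal entries of the adjugate of the matrix in~\eqref{J}. Hence $\ker d\Psi$ is spanned by one vector $u$ with $u_0u_1\neq0$, and $u_1/u_0$ is a ratio of two entries of that adjugate. We may therefore take $y=\xi$ and choose the $x_i$ so that $\eta=x_1+\theta y$, where $\theta$ is a unit with value $\gamma_1u_1/(\gamma_0u_0)$ at $z^*$.

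Give $y$ and $y'$ weight $s'$, give $x_1$ weight $s$, and give the other $x_i$ weight $1$. It is enough to show that the part $\Delta_0$ of $\Delta$ of lowest weight is irreducible. A monomial of $\varphi$ whose degree in $y$ is a positive multiple of $p$ contributes weight at least $(p-1)s'>ss'$ to $\Delta$. So in both cases below we obtain $\Delta_0$ by integrating the lowest part of $\varphi_y$. We now write $\varepsilon$ and $\theta$ for their values at $z^*$.

\underline{Case 1}: $s\neq s'$.

Interchanging $\xi$ and $\eta$ if necessary, we assume that $s<s'$. Up to a constant factor,
\[
\Delta_0=\frac{y^{s+1}-y'^{s+1}}{(s+1)(y-y')}-\varepsilon x_1^{s'} .
\]
The first term is squarefree and nonconstant, so Eisenstein's criterion shows that $\Delta_0$ is irreducible.

\underline{Case 2}: $s=s'$.

After rescaling $x_1$ we have, up to a constant factor,
\[
\Delta_0=\frac1{y-y'}\int_{y'}^{y}\bigl(t^s-(x_1+bt)^s\bigr)\,dt,\qquad b^s=\varepsilon\theta^s .
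\]
This form of degree $s$ is irreducible for $b=0$, as in Case 1, and hence for all but finitely many $b$. It remains to check that $\varepsilon\theta^s$ is not constant on $\Sigma$. It equals $a_2^{\,is-1}R$ for some integer $i$, where $R$ is a quotient of products of multiaffine polynomials in $y_2,\dots,y_{e-1}$ that are not divisible by $a_2$. Let $\gamma_2\in k^*$ be a zero of $\rho_2$. By Lemma~\ref{multi}, none of these polynomials vanishes identically on the divisor $z_2=\gamma_2$ of $\Sigma$. Since $s\geq2$, we have $is-1\neq0$. So $\varepsilon\theta^s$ has a zero or a pole along that divisor.
\end{proof}

\section{Nonexistence results}\label{nonexist}

We keep the notation of Section~\ref{exist} and choose $A,B$ with coefficients at most $H=H(r)$ in absolute value. All implied constants depend only on $d$ and $e$.

\begin{theorem}\label{nonperm}
There is a constant $c(d,e)>0$ such that $f(x)=x^rh(x^{q-1})$ does not permute $\fqe$ whenever $h$ is admissible of degree $d$, condition~\eqref{ebound} holds, and $H(r)\leq c(d,e)\sqrt q$.
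\end{theorem}

Put $g(z)=z^rh(z)^{q-1}$. Since $f(x)^{q-1}=g(x^{q-1})$, the map $g$ permutes $\mu_\ell$ if $f$ permutes $\fqe$. So we look for two points of $\mu_\ell$ with the same image under $g$.

For $\lambda\in T$, write $\alpha=\lambda^B$ and $\beta=\lambda^{-A}$. The fiber of $\mathcal V$ over $\lambda$ is given by the $e$ equations
\begin{equation}\label{fiber}
z_0\cdots z_{e-1}=1,\qquad R_{i+1}=\beta_iR_i\quad(0\leq i\leq e-2),\qquad\text{where } R_i=\frac{h_i(\alpha_iz_i)}{h_i(z_i)} .
\end{equation}
For $1\leq j<e$, put $\chi_{i,j}=\alpha_{i+j}^{-d}\beta_i\cdots\beta_{i+j-1}$. Let $T^\circ\subset T$ be the open set on which all $\alpha_i$ and all $\chi_{i,j}$ differ from $1$. It is defined over $\fq$, and it may be empty.

\begin{lemma}\label{finite}
Each fiber of $\mathcal V$ over $T^\circ$ is finite, with at most $D=e(2d)^{e-1}$ points counted with multiplicity.
\end{lemma}

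\begin{proof}
Each $R_i$ is a nonconstant function of $z_i$, by Lemma~\ref{kappa}(ii). If the fiber contains a curve, then by~\eqref{fiber} every $z_i$ is nonconstant on it. At a place where $z_0$ vanishes, some $z_j$ has a pole. There $R_0=1$ and $R_j=\alpha_j^d$, so $\chi_{0,j}=1$, a contradiction. The bound follows from B\'ezout's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonperm}]
Since $H\geq1$, by taking $c(d,e)$ small we may assume that $q$ is large and $H\leq q$. Let $W$ be given by Theorem~\ref{component}, and let $W^\circ$ be the part of $W$ over $T^\circ$.

\underline{Case 1}: $W^\circ$ is empty.

One of the characters $\alpha_i$, $\chi_{i,j}$ is identically $1$ on $W$. Since $\phi(W)=W$, the same is true of its shifts in $i$. If all $\alpha_i$ were $1$, then $\lambda$ would take finitely many values on $W$, and so $W=U\times\{1\}$. Hence there is a $j$ such that $\chi_{i,j}=1$ on $W$ for all $i$.

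Let $S\subset T\times T$ be the closed subgroup generated by the values of $(\alpha,\beta)$ on $W$. It is a torus, since $W$ is irreducible and meets $\lambda=1$. It is stable under $\phi$, and so under the shift $X$. Its rational cocharacter space is thus a submodule of that of the group
\[
\{(\alpha,\beta)\in T\times T:\alpha_{i+j}^d=\beta_i\cdots\beta_{i+j-1}\text{ for all }i\}.
\]
The latter module is isomorphic to $\mathbb Q[X]/(\Lambda)$ by projection to $\beta$, so it has finitely many submodules. Therefore $S$ is defined by monomial equations of degree $O(1)$, and
\[
\mathcal V'=\{(z,z')\in U\times U:(z'/z,\ \Theta(z')/\Theta(z))\in S\}
\]
has degree $O(1)$.

On $S$ we have $\alpha^A\beta^B=1$, so $\Psi(z)=\Psi(z')$ on $\mathcal V'$. The closure $W'$ of the image of $W$ in $U\times U$ lies in $\mathcal V'$. By Theorem~\ref{component}, it is a component of $\mathcal V'$, and so it has degree $O(1)$. By Proposition~\ref{LW}, $W'$ has at least $q^{e-1}/2$ points over $\fq$, of which $O(q^{e-2})$ lie on the diagonal. On $T(\fq)=\mu_\ell$ the map $\Psi$ equals $g^{B(q)}$. Since $\gcd(B(q),\ell)=1$, a point off the diagonal gives $z\neq z'$ with $g(z)=g(z')$.

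\underline{Case 2}: $W^\circ$ is not empty.

We first count points over an extension of prime degree, a device familiar from the theory of exceptional polynomials. Let $N>D$ be a prime that is sufficiently large in terms of $d$ and $e$ only. By B\'ezout's theorem, $W^\circ$ is isomorphic over $\fq$ to an affine variety of degree $q^{O(1)}$. So Proposition~\ref{LW} gives
\[
\#W^\circ(\F_{q^N})\geq\tfrac12q^{N(e-1)} .
\]
Call $\lambda\in T^\circ(\F_{q^N})$ \emph{good} if some point of $\mathcal V(\F_{q^N})$ lies over it. We have $\#T(\F_{q^N})\leq2q^{N(e-1)}$. By Lemma~\ref{finite}, a proportion at least $1/(4D)$ of $T(\F_{q^N})$ is good.

The fixed points of $\phi^N$ in $k^e$ form the field $\fqe\otimes_{\fq}\F_{q^N}$. By Hilbert's Theorem 90, $v\mapsto v^{X-1}$ maps its multiplicative group onto $T(\F_{q^N})$. For each $t\in\F_{q^N}\setminus\fq$, every element of this field is uniquely of the form
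\[
v(t)=\sum_{j=0}^{N-1}v^{(j)}t^j,\qquad v^{(j)}\in\fqe .
\]
By averaging, we can fix the $v^{(j)}$ so that $\lambda(t)=v(t)^{X-1}$ is defined and good for at least $q^N/(10D)$ values $t\in\F_{q^N}$.

Let $Y$ be the variety of pairs $(t,z)$ for which all $v(t)_i\neq0$, $\lambda(t)\in T^\circ$, and $(z,\lambda(t))\in\mathcal V$. It is defined over $\fq$, and $\#Y(\F_{q^N})\geq q^N/(10D)$. By Lemma~\ref{finite}, it has dimension at most one and at most $D$ one-dimensional components. Suppose that Frobenius fixes none of these. Since $N>D$ is prime, its $N$th power fixes none either. Then each point of $Y(\F_{q^N})$ is isolated or lies on two components. By B\'ezout's theorem there are at most $(Nq)^{O(1)}$ such points, with an exponent independent of $N$. This is a contradiction for large $N$, uniformly in $q$. Hence $Y$ contains an absolutely irreducible curve $Y_0$ defined over $\fq$.

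The prime $N$ is now fixed, so the $\alpha_i$ and $\beta_i$ have degree $O(H)$ as functions of $t$. The equations~\eqref{fiber} thus have degree $O(H)$ in $t$ and $O(1)$ in $z$. On $Y_0$, the function $t$ has degree at most $D$. Each $z_i$ has degree $O(H)$, by B\'ezout's theorem in $\mathbb P^1\times\mathbb P^e$. Adjoin the $z_i$ to $k(t)$ one at a time and apply Castelnuovo's inequality~\cite[Theorem 3.11.3]{Sti} at each step. This shows that the smooth projective model of $Y_0$ has genus $O(H)$. By Weil's bound, the model has at least $q+1-O(H\sqrt q)$ points over $\fq$.

A point of the model maps into $Y$ unless it is a zero or a pole of one of the functions
\[
t,\quad v(t)_i,\quad z_i,\quad h_i(z_i),\quad h_i(\alpha_iz_i),\quad \alpha_i-1,\quad \chi_{i,j}-1 .
\]
This excludes $O(H)$ points. So, if $c(d,e)$ is small enough, there is a point $(z,\lambda)\in\mathcal V(\fq)$ with $\lambda^B\neq1$. Viewing $z$ and $\lambda$ in $\mu_\ell$, put $z'=\lambda^{B(q)}z\neq z$. By~\eqref{height},
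\[
\frac{g(z')}{g(z)}=\lambda^{A(q)}\left(\frac{h(z')}{h(z)}\right)^{q-1}=1 . \qedhere
\]
\end{proof}

\section{Characterizations}\label{char}

\subsection{Polynomials of index $\ell$}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $h(x)=\tilde h(x^\delta)$, where $\delta$ is the greatest common divisor of the exponents of $h$. Since $f$ has index $\ell$, we have $\gcd(\delta,\ell)=1$. Choose a positive integer $w$ coprime to $q^e-1$ with $w\delta\equiv1\pmod\ell$. Then $f(x^w)$ and $x^{rw}\tilde h(x^{q-1})$ induce the same map, and this map is a permutation exactly when $f$ is. Since $p\nmid\delta$, replacing $B$ by $\delta B$ in~\eqref{height} gives $H(rw)\leq dH(r)$.

If $\deg\tilde h\geq2$, then $\tilde h$ is admissible. Condition~\eqref{ebound} holds for it, because $\deg\tilde h=2$ only when $h$ is a trinomial with exponents $0$, $d/2$, $d$. By Theorem~\ref{nonperm}, $f$ is not a permutation if $c$ is small enough.

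If $\deg\tilde h=1$, then $\delta=d$ and $h=b(x^d+a)$. Proposition~\ref{fan}, applied to the exponent $rw$, gives conditions (i)--(iii). Finally, (iii) says that $rq^j\equiv r+d(q-1)\pmod{q^e-1}$, which is the stated composition.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{families}]
Reducing $A$ modulo $X^e-1$ and taking $B=1$ shows that $H(r)$ is bounded independently of $q$. So Theorem~\ref{main} applies for all large $q$.
\end{proof}

\subsection{The range of exponents}

The last result measures the distance between Theorem~\ref{main} and Conjecture~\ref{conj}.

\begin{prop}\label{range}
Fix $e\geq2$ and $c>0$.
\begin{enumerate}[\normalfont(i)]
\item As $q\to\infty$, there are $\ell^{1-o(1)}$ classes $r$ modulo $\ell$ with $H(r)\leq c\sqrt q$.
\item Every integer $r$ satisfies $B(q)r\equiv A(q)\pmod\ell$ for some $A,B\in\mathbb Z[X]$, not both zero, of degree at most $e-2$ and with coefficients in $[-2\sqrt q,2\sqrt q]$.
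\end{enumerate}
\end{prop}

\begin{proof}
(i) We may assume that $c$ is small. Put $H=\lfloor c\sqrt q\rfloor$, and consider $A,B$ of degree at most $e-2$ with coefficients in $[-H,H]$. If $p\leq e$, we secure the last condition of~\eqref{height} by requiring $B\equiv1\pmod p$. If $p>e$, that condition excludes at most $e-1$ classes of $B(0)$ modulo $p$ once the other coefficients are fixed. Inclusion--exclusion on $B(0)$, over the $q^{o(1)}$ divisors of $\ell$, then gives $H^{2e-2-o(1)}$ pairs satisfying both coprimality conditions.

Suppose that two such pairs $(A,B)$ and $(A',B')$ give the same class $r$. The remainder of $AB'-A'B$ modulo $\Lambda$ has coefficients less than $q/2$ in absolute value, and its value at $q$ is divisible by $\ell$. So it is zero. The divisor bound in each cyclotomic factor of $\mathbb Q[X]/(\Lambda)$ shows that there are at most $H^{2e-2+o(1)}$ such quadruples. By the Cauchy--Schwarz inequality, the pairs give at least $H^{2e-2-o(1)}=\ell^{1-o(1)}$ classes.

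(ii) There are more than $(4q)^{e-1}>\ell$ pairs of degree at most $e-2$ with coefficients in $[0,2\sqrt q]$. Two of them give the same value of $B(q)r-A(q)$ modulo $\ell$, and we take their difference.
\end{proof}

Two things therefore separate Theorem~\ref{main} from Conjecture~\ref{conj}: the coprimality conditions in~\eqref{height}, and the constant in front of $\sqrt q$. The constant comes from Weil's bound on the curve $Y_0$, and removing it seems to require a different method.

\end{document}
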